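\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title{Detecting the figure eight and the cinquefoils without train tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Khr}{\overline{\mathit{Kh}}}
\newcommand{\hfk}{\widehat{\mathit{HFK}}}
\newcommand{\KHI}{\mathit{KHI}}

\begin{document}

\begin{abstract}
We give a short proof that Khovanov homology over any field detects the figure eight knot and the cinquefoils. Earlier proofs for the cinquefoils over an arbitrary field rest on a classification of pseudo-Anosov maps by train tracks. We replace it with a comparison of Lefschetz numbers on two double covers of the sphere. We also show that these three knots are the only ones of determinant $5$ whose reduced Khovanov homology mod $2$ has dimension $5$.
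\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

After the unknot \cite{km-unknot} and the trefoils \cite{bs-trefoil}, the next knots shown to be determined by their Khovanov homology were the figure eight \cite{bdlls} and the cinquefoils $T(\pm2,5)$ \cite{bhs,frw}. Baldwin and Sivek \cite[Theorems~1.1 and~1.2]{bs-take} reproved the last two results, over every field, using instanton homology. Their theorems are the cases $d=0$ and $d=\pm2$ of the following statement, of which we give a simpler proof.

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a knot and $\F$ a field. Suppose that $\Khr(K;\F)$ has dimension $5$ and lies in a single $\delta$-grading $d$. Then either $d=0$ and $K$ is the figure eight, or $d=\pm2$ and $K=T(\pm2,5)$.
\end{theorem}

We write $\Khr$ for reduced Khovanov homology, and a class of quantum degree $q$ and homological degree $h$ has $\delta=q/2-h$.

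The known proofs for the cinquefoils all start in the same way: general theorems in Floer homology show that a counterexample is a fibered knot of genus $2$ whose monodromy is pseudo-Anosov and has no fixed points. The work particular to the problem lies in excluding such a knot. Baldwin, Hu, and Sivek \cite{bhs} did this for $\F=\Z/2\Z$ using the Khovanov homotopy type, annular instanton homology, and a computer search through braids. For other fields, both \cite{frw} and \cite{bs-take} depend on a theorem of Farber, Reinoso, and Wang \cite[Theorem~B]{frw}. Its proof restricts the singularities of the monodromy, appeals to the classification of genus-$2$ maps of least dilatation in one stratum, and develops a theory of train track splittings in order to enumerate the maps in the other.

We use the following theorem instead. Here $\Phi_{10}(t)=t^4-t^3+t^2-t+1$.

\begin{theorem}\label{thm:pA}
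Let $\psi$ be an orientation-preserving pseudo-Anosov homeomorphism of a closed surface of genus $2$, acting on $H_1$ with characteristic polynomial $\Phi_{10}$. Then $\psi$ has at least two fixed points.
\end{theorem}

The proof takes about two pages and treats all singularity types at once. Using the Lefschetz formula and a lemma of Brouwer, we show that if $\psi$ had only one fixed point, then the maps $\psi,\psi^2,\psi^4,\dots$ would have a bounded number of fixed points. This is impossible for a pseudo-Anosov map.

\begin{remark}
The resulting proof of Theorem~\ref{thm:main} involves no train tracks, braids, or computer calculations. It keeps the general Floer-theoretic input of the earlier proofs, which is listed in Section~\ref{sec:thin}. The main saving is for the cinquefoils. The figure eight alone already has a short proof in \cite{bdlls}, which we only streamline (see Remark~\ref{rem:41}). Heegaard Floer homology can be avoided, as it is in \cite{bs-take} (see Remark~\ref{rem:instanton}). We do not treat the results on HOMFLY homology in \cite[Theorems~1.3 and~1.4]{bs-take}.
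\end{remark}

\begin{remark}
The closest results to Theorem~\ref{thm:pA} are the train track classifications in \cite{frw} and \cite{reinoso}, which give much finer information; our contribution is the argument. Passing to the hyperelliptic quotient comes from \cite{bhs}. Lanneau and Thiffeault \cite{lt} used Lefschetz numbers of iterates to exclude characteristic polynomials, and Brouwer's lemma is applied to lifts of annulus maps in \cite{franks}. What we believe to be new is the comparison with a second double cover in Lemma~\ref{lem:sign}, and the induction that it makes possible.
\end{remark}

Over $\Z/2\Z$ we can weaken the hypothesis on the $\delta$-grading. Baldwin and Sivek \cite[Theorem~1.7]{bs-take} showed that any exception to the next statement would be a hyperbolic knot of genus $4$, with further properties. A lattice argument shows that there are no exceptions, so their study of satellites and of cyclotomic factorizations is not needed.

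\begin{theorem}\label{thm:det5}
If $\dim\Khr(K;\Z/2\Z)=\det(K)=5$, then $K$ is the figure eight or $T(\pm2,5)$.
\end{theorem}

We prove Theorem~\ref{thm:pA} in Section~\ref{sec:pA} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:thin}. Section~\ref{sec:det5}, which is not needed for either result, contains the instanton version of the argument and the proof of Theorem~\ref{thm:det5}.

\section{Pseudo-Anosov maps in genus two}\label{sec:pA}

Consider a closed Riemann surface with a nonzero meromorphic quadratic differential whose poles are simple. A point is \emph{regular} if it is neither a zero nor a pole. An orientation-preserving homeomorphism $f$ is \emph{generalized pseudo-Anosov} if it preserves the set of regular points and has the form
\[ (s,t)\mapsto \pm(\lambda s,\lambda^{-1}t)+\text{constant} \]
in flat coordinates there, for a fixed $\lambda>1$. Pseudo-Anosov maps are the case in which there are no poles. A \emph{prong} at a point is a germ of a horizontal ray starting at that point. Thus a pole has one prong, and a regular point has two.

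We need three classical facts.
\begin{itemize}
\item[(D1)] The fixed points of $f$ are isolated, and the index of each is $1$ minus the number of its prongs that $f$ preserves \cite{jiang-guo} (see also \cite[\S2]{tsang-zeng}). In particular, every index is at most $1$, a fixed pole has index $0$, and a regular fixed point has index $-1$ or $+1$ according to whether $f$ preserves or exchanges its two horizontal directions.
\item[(D2)] If $f$ is pseudo-Anosov, then the number of fixed points of $f^n$ tends to infinity with $n$. This is a standard consequence of Markov partitions \cite[Expos\'e~10]{flp} (see also \cite[\S1]{aft}).
\item[(D3)] Brouwer's lemma: if an orientation-preserving homeomorphism of the plane has only isolated fixed points, and has a periodic point that is not fixed, then it has a fixed point of positive index. See \cite{brown} and \cite[Proposition~1.3]{franks}.
\end{itemize}
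Let $P(f)$ be the number of fixed points of $f$, and let $R(f)$ be the total number of prongs that it preserves. By (D1), the Lefschetz formula reads
\begin{equation}\label{eq:lefschetz}
P(f)-R(f)=L(f):=2-\operatorname{tr}(f_*|H_1).
\end{equation}

For the rest of this section, $\psi:\Sigma\to\Sigma$ is a counterexample to Theorem~\ref{thm:pA}, with holomorphic quadratic differential $q$. The primitive tenth roots of unity have sum $1$, and the primitive fifth roots of unity have sum $-1$, so
\begin{equation}\label{eq:L}
L(\psi)=1,\qquad L(\psi^n)=3\quad\text{for } n=2,4,8,\dots.
\end{equation}
In particular $\psi$ has exactly one fixed point, which we call $p$.

\subsection{Two double covers of the sphere}

The differential $q$ is not the square of a holomorphic $1$-form $\alpha$. Otherwise the nonzero class $[\operatorname{Re}\alpha]\in H^1(\Sigma;\R)$ would be an eigenvector of $\psi^*$ with eigenvalue $\pm\lambda$, whereas the roots of $\Phi_{10}$ have modulus $1$.

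In genus $2$, every holomorphic quadratic differential is a binary quadratic form in a basis of the holomorphic $1$-forms. Factoring this form gives $q=\omega\omega'$, where $\omega$ and $\omega'$ are linearly independent because $q$ is not a square. Their ratio
\[ x=\omega'/\omega:\Sigma\to\CP \]
is the hyperelliptic double cover, ramified at the six Weierstrass points. We have $q=x\omega^2$, and the zero set of $q$ is $x^{-1}\{0,\infty\}$.

The hyperelliptic involution $\iota$ satisfies $\iota^*\omega=-\omega$ and $\iota^*q=q$. So its derivative in flat coordinates is $\pm I$, and the same holds for $\psi\iota\psi^{-1}$. The latter is therefore a holomorphic involution whose quotient is a sphere, and so it equals $\iota$. It follows that $\iota$ preserves $\Fix(\psi)=\{p\}$, so $p$ is a Weierstrass point. It also follows that $q$ and $\psi$ descend along $x$, giving a generalized pseudo-Anosov map
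\[ \beta:\CP\to\CP \]
which preserves the set $\{0,\infty\}$. Within $\C^*=\CP\setminus\{0,\infty\}$, the branch values of $x$ are poles and all other points are regular.

Our second double cover is
\[ \pi:\CP\to\CP,\qquad \pi(w)=w^2. \]
Since $\beta$ preserves $\{0,\infty\}$, it has two lifts $\pm\gamma$ along $\pi$. They are generalized pseudo-Anosov for the pulled-back differential. As $\beta$ and $\gamma$ act on spheres, we have $L(\beta^n)=L(\gamma^n)=2$ for all $n$.

\begin{lemma}\label{lem:sign}
The lift $\gamma$ can be chosen so that the following hold for all $n\geq1$.
\begin{itemize}
\item[(a)] If $u\in\C^*$ is a fixed point of $\beta^n$ of index $+1$, then exactly one of $\psi^n$ and $\gamma^n$ has a fixed point over $u$.
\item[(b)] $R(\psi^n)=R(\gamma^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
The space
\[ X=\{(z,w)\in\Sigma\times\C^*\mid x(z)=w^2\} \]
is a double cover of $x^{-1}(\C^*)$ on which $q=(w\omega)^2$. It is connected, since a section would give a holomorphic square root of $q$. We identify $(z,w)$ with the horizontal direction at $z$ on which $w\omega$ is positive. The action of $\psi$ on horizontal directions is then a lift of $\psi$ to $X$. By connectedness there are only two lifts, namely $(z,w)\mapsto(\psi z,\pm\gamma w)$, and we choose $\gamma$ so that the action is
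\[ (z,w)\mapsto(\psi z,\gamma w). \]

Four points of $X$ lie over a regular point $u\in\C^*$. Since $\iota^*\omega=-\omega$, the pairs $(z,w)$ and $(\iota z,-w)$ project to one horizontal direction at $u$, while $(\iota z,w)$ and $(z,-w)$ project to the other. In (a), the point $u$ is regular and $\beta^n$ exchanges these directions. So $(\psi^nz,\gamma^nw)$ is $(\iota z,w)$ or $(z,-w)$, which proves (a).

For (b), let $r$ be a prong preserved by $\beta^n$, represented by a short open segment of regular points in $\C^*$. It lifts to two distinct prongs $r_1,\iota r_1$ along $x$, and to two distinct prongs $r_2,-r_2$ along $\pi$, even if its endpoint is a branch value. The pair $(r_1,r_2)$ is a lift of $r$ to $X$, so it orients $r$. The map $\beta^n$ preserves this orientation, because it fixes the endpoint of $r$. Hence
\[ (\psi^nr_1,\gamma^nr_2)=(r_1,r_2)\quad\text{or}\quad(\iota r_1,-r_2). \]
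Thus the lifts of $r$ contribute $2$ to both of $R(\psi^n)$ and $R(\gamma^n)$, or $0$ to both. Every prong preserved by $\psi^n$ or $\gamma^n$ lies over some such $r$, so (b) follows.
\end{proof}

By \eqref{eq:lefschetz}, part (b) says that $P(\psi^n)-L(\psi^n)=P(\gamma^n)-2$. Together with \eqref{eq:L} and $P(\psi)=1$, this gives
\begin{equation}\label{eq:count}
P(\gamma)=2,\qquad P(\psi^n)=P(\gamma^n)+1\quad\text{for } n=2,4,8,\dots.
\end{equation}

\subsection{Doubling the period}

\begin{lemma}\label{lem:base}
The map $\beta$ fixes $0$ and $\infty$, and has no fixed point of index $+1$ in $\C^*$.
\end{lemma}

\begin{proof}
Let $u$ be a fixed point of $\beta$ of index $+1$. If $u$ is $0$ or $\infty$, then $\gamma$ fixes the one point over it. If $u\in\C^*$, then $u$ is not a branch value of $x$, so $u\neq x(p)$ and $\psi$ has no fixed point over $u$. In this case $\gamma$ fixes both points over $u$, by Lemma~\ref{lem:sign}(a). There are at least two such points $u$, because $L(\beta)=2$. Since $P(\gamma)=2$, they must be exactly $0$ and $\infty$.
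\end{proof}

\begin{lemma}\label{lem:brouwer}
If $\beta^n$ has no fixed point of index $+1$ in $\C^*$, then
\[ \Fix(\gamma^{2n})=\pi^{-1}(\Fix(\beta^n)). \]
\end{lemma}

\begin{proof}
The fiber over a fixed point of $\beta^n$ has at most two points and is preserved by $\gamma^n$, so $\gamma^{2n}$ fixes it pointwise. For the other inclusion, the points $0$ and $\infty$ are covered by Lemma~\ref{lem:base}, so suppose that $\gamma^{2n}$ fixes $w=e^{\pi i\zeta_0}\in\C^*$.

Let $F:\C\to\C$ be a lift of $\gamma^n$ along $\zeta\mapsto e^{\pi i\zeta}$. Then $F^2(\zeta_0)=\zeta_0+2k$ for some $k\in\Z$. The map $F$ is also a lift of $\beta^n$ along $\zeta\mapsto e^{2\pi i\zeta}$. Since $\beta^n$ preserves orientation and fixes $0$ and $\infty$, it acts trivially on $\pi_1(\C^*)$, and so $F(\zeta+1)=F(\zeta)+1$. Therefore $G=F-k$ is a lift of $\beta^n$ satisfying $G^2(\zeta_0)=\zeta_0$.

The fixed points of $G$ are isolated and have the same indices as their images in $\C^*$, so none has positive index. By (D3) we must have $G(\zeta_0)=\zeta_0$. Hence $\beta^n$ fixes $e^{2\pi i\zeta_0}=w^2$.
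\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pA}]
We prove the following by induction for $n=1,2,4,8,\dots$:
\begin{itemize}
\item[(i)] $\beta^n$ has no fixed point of index $+1$ in $\C^*$;
\item[(ii)] $p$ is the only Weierstrass point fixed by $\psi^n$.
\end{itemize}
For $n=1$ these hold by Lemma~\ref{lem:base} and our assumption on $\psi$.

Suppose that they hold for $n$, and let $E=\Fix(\beta^n)$. This set contains both branch values of $\pi$, and by (ii) it contains exactly one branch value of $x$. So Lemma~\ref{lem:brouwer} and \eqref{eq:count} give
\[ P(\psi^{2n})=|\pi^{-1}(E)|+1=2|E|-1=|x^{-1}(E)|. \]
Every point of $x^{-1}(E)$ is fixed by $\psi^{2n}$, so there is no room for any other fixed point. Thus
\[ \Fix(\psi^{2n})=x^{-1}(E)\qquad\text{and}\qquad\Fix(\gamma^{2n})=\pi^{-1}(E). \]
The first equality gives (ii) for $2n$. The two together say that the fixed points of $\psi^{2n}$ and $\gamma^{2n}$ lie over exactly the same points of the sphere, so Lemma~\ref{lem:sign}(a) gives (i) for $2n$. This completes the induction.

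Now let $n$ be any power of $2$. The points $0$ and $\infty$ contribute at most $2$ to $L(\beta^n)=2$, so (i) implies that $\beta^n$ has no fixed point of index $-1$ in $\C^*$ either. Its fixed points are therefore among $0$, $\infty$, and the six branch values of $x$. Hence $P(\psi^n)\leq16$ for all such $n$, contradicting (D2).
\end{proof}

\section{Thin knots of rank five}\label{sec:thin}

We first translate Theorem~\ref{thm:pA} into a statement about knots.

\begin{lemma}\label{lem:monodromy}
Let $K\neq T(\pm2,5)$ be a fibered knot with $\Delta_K(t)=t^{-2}\Phi_{10}(t)$. Then $K$ is hyperbolic, and the pseudo-Anosov representative of its monodromy has a fixed point in the interior of the fiber.
\end{lemma}

\begin{proof}
Hyperbolicity is \cite[Lemma~3.2]{bhs}, whose proof we recall. The knot $K$ has genus $2$, so it is not a torus knot. Suppose that it is a nontrivial satellite with companion $C$ and winding number $m\geq0$, and let $J\subset S^3$ be its pattern applied to the unknot. Since $K$ is fibered, we have $m\geq1$, and both $C$ and $J$ are fibered \cite[Corollary~4.15 and Proposition~5.5]{bz}. The polynomial $\Delta_K(t)=\Delta_J(t)\Delta_C(t^m)$ is irreducible, so $\Delta_J=1$. Hence $J$ is unknotted and $m=1$. But no nontrivial satellite with these two properties is fibered \cite[Corollary~1]{hms}.

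The monodromy thus has a pseudo-Anosov representative \cite{thurston}. Collapsing the boundary of the fiber to a point $p$ gives a generalized pseudo-Anosov map $\psi$ of a closed surface of genus $2$. It has characteristic polynomial $\Phi_{10}$, and its only possible pole is $p$. If $p$ were its only fixed point, then \eqref{eq:lefschetz} would give $R(\psi)=1-1=0$, so $p$ could not be a pole. Then $\psi$ would contradict Theorem~\ref{thm:pA}.
\end{proof}

Write $H_i=\hfk(K,i;\Q)$ for the knot Floer homology in Alexander grading $i$, and $H=\bigoplus_iH_i$. Its $\delta$-grading is the Maslov grading minus the Alexander grading. We call $H$ or $\Khr$ \emph{thin} if it lies in a single $\delta$-grading. We use the following general results.
\begin{itemize}
\item[(H1)] We have $\dim H_i=\dim H_{-i}$ and $\sum_i\chi(H_i)t^i=\Delta_K(t)$ \cite{os-knot}. The largest $i$ with $H_i\neq0$ is the genus $g$ \cite{os-genus}, and $K$ is fibered if $\dim H_g=1$ \cite{ghiggini,ni-fibered,juhasz}.
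\item[(H2)] The complex $\mathit{CFK}^\infty(K;\Q)$ has a reduced model generated by $H$, and its horizontal and vertical complexes each have $1$-dimensional homology \cite{os-knot,rasmussen-thesis}.
\item[(H3)] There is a spectral sequence, compatible with the relative $\delta$-gradings, from $\Khr(K;\Q)$ to the knot Floer homology of the mirror of $K$ \cite{dowlin}. Hence $\dim H\leq\dim\Khr(K;\Q)$, and $H$ is thin if $\Khr(K;\Q)$ is.
\item[(H4)] If $K$ is hyperbolic and fibered, and $\dim H_{g-1}=1$, then the pseudo-Anosov representative of its monodromy has no fixed points \cite[Theorem~1.1]{ni-fixed}. This generalizes \cite[Theorem~3.5]{bhs}.
\end{itemize}

The next lemma condenses the case analysis of \cite{bdlls}. The use of $\partial^2=0$ is taken from there and from \cite{hedden-watson}.

\begin{lemma}\label{lem:thin}
Suppose that $H$ is thin and $5$-dimensional. Then either $K$ is the figure eight, or $K$ is fibered of genus $2$ with $\dim H_1=1$ and $\Delta_K(t)=t^{-2}\Phi_{10}(t)$.
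\end{lemma}

\begin{proof}
In the reduced model, an arrow of horizontal length $a$ and vertical length $b$ joins generators whose $\delta$-gradings differ by $a+b-1$. Thinness forces $a+b=1$. So the horizontal and vertical differentials are maps $d_\pm:H_i\to H_{i\pm1}$, and $\partial^2=0$ gives
\begin{equation}\label{eq:anticommute}
d_+d_-+d_-d_+=0.
\end{equation}

Suppose that $H_j=0$ for some $j$ with $0<j<g$. For each differential, $H$ is then the direct sum of three subcomplexes, in gradings $i>j$, $|i|<j$, and $i<-j$. The outer two have the same dimension, which is $1$ or $2$. The middle one has odd dimension, so it carries all of the homology. The top one is therefore acyclic for both differentials. This means that it is $H_g\oplus H_{g-1}$, and that $d_-:H_g\to H_{g-1}$ and $d_+:H_{g-1}\to H_g$ are isomorphisms. Since $d_+$ vanishes on $H_g$, this contradicts \eqref{eq:anticommute}.

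Thus $(\dim H_0,\dots,\dim H_g)$ is one of $(5)$, $(1,2)$, $(3,1)$, and $(1,1,1)$. Thinness gives $\Delta_K(t)=\pm\sum_i(\dim H_i)(-t)^i$, so the condition $\Delta_K(1)=1$ excludes the first two. In the third case $K$ is fibered of genus $1$, hence a trefoil or the figure eight, and its determinant is $5$. So it is the figure eight. The fourth case is the other alternative in the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graded Euler characteristic of $\Khr(K;\F)$ is the Jones polynomial $V_K$ \cite{khovanov}, so thinness gives $\det(K)=|V_K(-1)|=5$. By the universal coefficient theorem, the dimension of $\Khr(K;\Q)$ in each bigrading is at most that of $\Khr(K;\F)$. Then (H3) shows that $H$ is thin, and that
\[ 5=|\Delta_K(-1)|\leq\dim H\leq5. \]

Suppose that $K$ is neither the figure eight nor $T(\pm2,5)$. By Lemmas~\ref{lem:thin} and~\ref{lem:monodromy}, it is a hyperbolic fibered knot with $\dim H_{g-1}=1$ whose pseudo-Anosov monodromy has a fixed point. This contradicts (H4). Finally, the reduced Khovanov homologies of the figure eight and of $T(\pm2,5)$ lie in $\delta$-gradings $0$ and $\pm2$ respectively, which determines $d$.
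\end{proof}

\begin{remark}\label{rem:41}
If only the case $d=0$ is wanted, then one can finish as in \cite{bdlls}, without any dynamics. In the genus-$2$ case of Lemma~\ref{lem:thin}, equation \eqref{eq:anticommute} shows that $H_2$ carries the homology of $d_+$ or of $d_-$. So $\tau(K)=\pm2$, and $K$ or its mirror is strongly quasipositive \cite{hedden}. Its Rasmussen invariant \cite{rasmussen-s} is then $s(K)=\pm2g=\pm4$ \cite{plamenevskaya,shumakovitch}. But a knot with $\Khr(K;\Q)$ in the single $\delta$-grading $d$ has $s(K)=2d$, by \cite[Proposition~3.6]{khovanov} and the definition of $s$. Hence this case has $d\neq0$.
\end{remark}

\section{Knots of determinant five}\label{sec:det5}

We now drop the assumption of thinness. The following reduction is due to Baldwin and Sivek \cite[\S\S2--3]{bs-take}. We include a proof, shortened by using the determinant from the start.

\begin{lemma}\label{lem:instanton}
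Suppose that $\dim\Khr(K;\F)=\det(K)=5$ for some field $\F$, and that $K$ is neither the figure eight nor $T(\pm2,5)$. Then $K$ is fibered of genus $g\geq3$, it or its mirror is strongly quasipositive, and
\[ \Delta_K(t)=1+(-1)^g\left(t^g-t^{g-1}-t^{1-g}+t^{-g}\right). \]
\end{lemma}

\begin{proof}
Write $\Delta_K(t)=\sum_ia_it^i$. The instanton knot homology $\KHI(K)$ has graded Euler characteristic $\pm\Delta_K$ \cite{km-alexander,lim}, and its dimension is at most $\dim\Khr(K;\Q)$ \cite[Propositions~1.2 and~1.4]{km-unknot}. So
\[ 5=|\Delta_K(-1)|\leq\sum_i|a_i|\leq\dim\KHI(K)\leq5. \]
It follows that $\dim\KHI(K,i)=|a_i|$, and that the nonzero numbers $(-1)^ia_i$ all have the same sign. Since $a_i=a_{-i}$ and $\Delta_K(1)=1$, we get
\[ \Delta_K(t)=1+t^a+t^{-a}-t^b-t^{-b} \]
with $a\geq0$ even and $b>0$ odd. The top grading of $\KHI(K)$ is the genus \cite[Proposition~7.16]{km-sutures}, and the summand there is $1$-dimensional, so $K$ is fibered \cite[Proposition~4.1]{km-alexander}. As $K$ is not a trefoil or the figure eight, we have $g\geq2$. Fibered knots satisfy $\KHI(K,g-1)\neq0$ \cite[Theorem~1.7]{bs-trefoil}, so $\{a,b\}=\{g,g-1\}$, which gives the formula for $\Delta_K$.

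Thus $\KHI(K)$ has dimension $1$ in gradings $0,\pm(g-1),\pm g$ and vanishes elsewhere. Any such knot is an instanton L-space knot up to mirroring \cite[Theorem~1.4]{li-liang}, and instanton L-space knots are strongly quasipositive \cite[Theorem~1.15]{bs-lspace}. Finally, an instanton L-space knot of genus $2$ other than $T(2,5)$ has pseudo-Anosov monodromy with no fixed points \cite[Proposition~2.4]{blsy}. So Lemma~\ref{lem:monodromy} excludes $g=2$.
\end{proof}

\begin{remark}\label{rem:instanton}
If a knot as in Lemma~\ref{lem:instanton} has $\Khr(K;\F)$ in a single $\delta$-grading $d$, then $2|d|=|s(K)|=2g\geq6$, by the facts about $s$ quoted in Remark~\ref{rem:41}. This proves the cases $d=0,\pm2$ of Theorem~\ref{thm:main} without Heegaard Floer homology. It is the argument of \cite{bs-take}, with Theorem~\ref{thm:pA} in place of \cite{frw}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:det5}]
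Let $K$ be a counterexample, so that Lemma~\ref{lem:instanton} applies, and let $V$ be a Seifert matrix for its fiber. We begin as in \cite[\S3]{bs-take}. The inequalities
\[ \det(K)\leq\dim\widehat{\mathit{HF}}(\Sigma_2(K);\Z/2\Z)\leq\dim\Khr(K;\Z/2\Z) \]
of \cite{os-branched} show that the branched double cover $\Sigma_2(K)$ is an L-space. A fibered, strongly quasipositive knot with this property has signature $\pm2g$ \cite[Corollary~1.2]{bbg}, so $V+V^T$ is definite.

The matrix $V$ is unimodular. The integer matrix $A=V^{-1}V^T$ has characteristic polynomial $\pm t^g\Delta_K(t)$ and satisfies $A^TVA=V$. In particular it preserves the definite form $V+V^T$, so the roots of $\Delta_K$ lie on the unit circle. As a polynomial in $y=t+t^{-1}-2$, then, $\Delta_K$ has constant term $1$ and only negative roots:
\[ \Delta_K=\prod_{j=1}^g(1+c_jy),\qquad c_j>0. \]
Its leading coefficient is positive, so $g$ is even. Using
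\[ t^k+t^{-k}=2+k^2y+\tfrac1{12}k^2(k^2-1)y^2+\cdots, \]
we find that the first two elementary symmetric functions of the $c_j$ are
\[ e_1=2g-1,\qquad e_2=\tfrac16g(g-1)(2g-1). \]
The Cauchy--Schwarz inequality $e_1^2\leq g(e_1^2-2e_2)$ becomes $g^2\leq6g-3$, so $g\leq5$. Since $g\geq3$ is even, we have $g=4$.

The characteristic polynomial of $A$ is now
\[ t^8-t^7+t^4-t+1=\Phi_{10}(t)\,\Phi_{12}(t),\qquad\Phi_{12}(t)=t^4-t^2+1. \]
The two factors generate the unit ideal of $\Z[t]$: modulo both we have $t^5=-1=t^6$, so $t=1$ and $0=\Phi_{12}(1)=1$. Hence
\[ \Z^8=\ker\Phi_{10}(A)\oplus\ker\Phi_{12}(A). \]
These summands are orthogonal under $V$, in either order, because no eigenvalue of $A$ on one is the inverse of an eigenvalue on the other. So $V$ is unimodular on the rank-$4$ lattice $\Lambda=\ker\Phi_{12}(A)$. The restriction of $V+V^T=V(I+A)$ to $\Lambda$ is therefore even and definite, with determinant $\pm\Phi_{12}(-1)=\pm1$. This is impossible, since the signature of an even unimodular form is divisible by $8$.
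\end{proof}

\end{document}
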